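# Evaluating the Power-Estimation Trade-off of the Vector-valued Witsenhausen Counterexample with Causal Decoder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Treust and Oechtering expressed the least estimation cost of the vector-valued Witsenhausen counterexample with causal decoder as an optimization over two auxiliary random variables, and left that optimization open. We evaluate it within a universal constant factor for every power, state variance and noise variance, with no loss in the power. The answer is the smaller of the linear cost and an explicit function of a lattice spacing $\Delta$. This spacing is the one for which the entropy power of the state modulo $\Delta$ equals the available power. As the noise vanishes, we obtain the exact asymptotic cost at every power, including the leading constant. The auxiliary random variables behind these results are a lattice point and a coset. We also identify exactly the powers at which Gaussian auxiliary random variables are optimal.

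## I. Introduction

When controllers act on different observations, an action both steers the system and informs the other controllers. Witsenhausen [2] showed that this makes linear policies suboptimal even in a two-stage Gaussian problem with quadratic costs. Mitter and Sahai [3] showed that quantization can gain an arbitrarily large factor, and Wu and Verdú [4] recast the problem through optimal transport.

The scalar problem has advanced recently. Lu and Li [5] found the exact parameter region in which linear policies are optimal. They, and Etesami and Touri [6], also showed that outside this region the optimal policy has no closed form, in precise senses. Quartz et al. [7] computed the optimum to high accuracy at Witsenhausen's original parameters.

The vector-valued problem allows block coding. For a non-causal decoder, Grover and Sahai [8] combined linear control with dirty paper coding, and Choudhuri and Mitra [9] characterized the trade-off. Grover, Park and Sahai [10] approximated the weighted sum of the two costs within a constant factor in finite dimensions. Such a bound does not determine the estimation cost at a given power, since that cost can depend exponentially on the power.

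Le Treust and Oechtering [1] treated a non-causal encoder with a causal decoder. Their main theorem is a single-letter expression with auxiliary random variables $W_1,W_2$. They solved it among Gaussian laws, showed numerically that a sign variable does better, and left the optimal choice open. Later work concerns causal encoders [11], [12] and low-power scalar policies [13]. We know of no evaluation of their expression without a restriction on the laws.

In this work we give such an evaluation. Theorem 1 determines the optimal cost within a universal factor over the whole parameter range. Theorem 2 gives its exact low-noise asymptotics. Theorem 3 gives its exact value wherever Gaussian laws are optimal, and determines that range. We do not obtain an exact formula at fixed noise outside that range.

Our scheme is related to lattice policies [3], [10] and to dithered Gaussian shaping [14]. The converse rests on a packing inequality for the wrapped Gaussian, suggested by the duality for the entropy of perfect graphs [15]. Reduction modulo a spacing also appears, for a different purpose, in a scalar lower bound described in [7]. The threshold in Theorem 3 is that of Lu and Li, and the proof of its necessity uses their tail perturbation. What Theorem 3 adds is that block coding does not move this threshold.

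Section II gives the model and Section III the main results. Section IV describes the control schemes, and Section V concludes. The proofs are in Appendices A–E.

## II. System Model

The state $X_0^n$ and the noise $Z_1^n$ are independent i.i.d. sequences with laws $\mathcal N(0,Q)$ and $\mathcal N(0,N)$, where $Q,N>0$. The encoder chooses $U_1^n$ from $X_0^n$, and
$$X_1=X_0+U_1,\qquad Y_1=X_1+Z_1 .$$
At time $t$ the decoder chooses $U_{2,t}$ from $Y_1^t$. The power cost and the estimation cost are the time averages of $\mathbb E U_{1,t}^2$ and $\mathbb E(X_{1,t}-U_{2,t})^2$. By [1, Sec. III], the least estimation cost achievable with power $P$ as $n\to\infty$ is the following function.

**Definition 1.** A law of $(U_1,W_1,W_2)$ given $X_0$, with $Z_1$ independent of these variables, is *admissible* if
$$I(W_1;Y_1|W_2)\ge I(W_1,W_2;X_0).\tag{1}$$
Its cost is $S=\mathbb E(X_1-\mathbb E[X_1|W_2,Y_1])^2$. We write $\mathsf{MMSE}(P)$ for the infimum of $S$ over admissible laws with $\mathbb EU_1^2=P$.

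This function is non-increasing in $P$, since a constant can be added to $U_1$. It is convex, since a time-sharing index can be included in $W_2$. It is non-decreasing in $N$ by data processing. It vanishes for $P\ge Q$, so we assume $0<P<Q$. The linear scheme $U_1=-\sqrt{P/Q}\,X_0$ has cost
$$\mathsf{MMSE}_\ell(P)=\frac{N(\sqrt Q-\sqrt P)^2}{N+(\sqrt Q-\sqrt P)^2}.$$

Logarithms are natural. We write $\phi_v$ for the $\mathcal N(0,v)$ density, $\phi=\phi_1$, and $\bar\Phi$ for the standard Gaussian tail. The letters $c,C$ denote positive universal constants that may change between occurrences, and $A\asymp B$ means $cB\le A\le CB$.

## III. Main Results

**Definition 2.** Let $\Delta(P)$ be the unique $\Delta>0$ such that
$$h(X_0\bmod\Delta)=\tfrac12\log(2\pi eP).\tag{2}$$
For $\Delta>0$, put $\epsilon=\mathbb P\{|X_0|>\Delta/2\}$ and
$$F(\Delta)=(N+\Delta^2)\,\epsilon\;\bar\Phi\Big(\frac{\Delta}{2\sqrt N}-\frac{\sqrt N}{\Delta}\log\frac1\epsilon\Big).$$

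Existence and uniqueness in (2) follow from Lemma 2.

**Theorem 1.** For all $N>0$ and $0<P<Q$,
$$\mathsf{MMSE}(P)\asymp\min\big\{\mathsf{MMSE}_\ell(P),\,F(\Delta(P))\big\}.$$

The proof is in Appendices B and C. The constants do not depend on $P$, $Q$ or $N$. We have not optimized them.

To state the sharp asymptotics, take $\Delta=\Delta(P)$ and define
$$\omega_v(x)=\sum_{k\in\mathbb Z}\phi_v(x+k\Delta),\qquad r=\frac{\phi_Q}{\omega_Q},\qquad f(x)=-\frac{d}{dx}\sum_{k\ge0}r(x+k\Delta),\tag{3}$$
$$a=\omega_{Q-P},\qquad\psi=\phi_P*r,\qquad\mu=\phi_P*f,\qquad\gamma(x)=\sqrt{\psi(x-\Delta)\psi(x)}.$$
With integrals over $\mathbb R$, let
$$\bar\mu=\int a\mu,\qquad\kappa=\exp\Big(\frac1{\bar\mu}\int a\mu\log\frac{\bar\mu\gamma}{\mu}\Big).$$

**Theorem 2.** Fix $0<P<Q$. As $N\to0$,
$$\mathsf{MMSE}(P)=(\kappa+o(1))\,\sqrt{\frac{\pi N}{2}}\;\Delta\,e^{-\Delta^2/(8N)}.$$

The proof is in Appendix D.

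## IV. Control Schemes of Particular Interest

### A. Gaussian auxiliary random variables

Let $\mathsf{MMSE}_{\mathsf G}$ be the optimum over jointly Gaussian laws. By [1, Sec. IV-A], it is the convex envelope of $\mathsf{MMSE}_\ell$. The two differ only when $Q>4N$, and then on a single interval $(P_1,P_2)$ with $0<P_1<P_2<Q$, on which $\mathsf{MMSE}_{\mathsf G}$ is affine.

**Theorem 3.** Let $u=(P/Q)^{1/4}$. If
$$Q\,u(2-u)(1+u)^2\le N,\tag{4}$$
then $\mathsf{MMSE}(P)=\mathsf{MMSE}_\ell(P)$. Otherwise $\mathsf{MMSE}(P)<\mathsf{MMSE}_{\mathsf G}(P)$. In particular, the linear scheme is optimal at every power if and only if $Q\le N/4$.

The proof is in Appendix E.

### B. Discrete $W_1$ and continuous $W_2$

**Definition 3.** The *lattice scheme* with power $P$ and any spacing $\Delta>0$ is the following law. Let $V\sim\mathcal N(0,Q-P)$ and $U_1\sim\mathcal N(0,P)$ be independent. Given these, draw $X_0$ from $\mathcal N(0,Q)$ conditioned on $X_0\equiv V-U_1\pmod\Delta$. Put
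$$W_2=V\bmod\Delta\in[-\Delta/2,\Delta/2),\qquad W_1=(X_1-W_2)/\Delta\in\mathbb Z.$$

Since $V-U_1\sim\mathcal N(0,Q)$, the state $X_0$ has the required law.

**Proposition 1.** For the lattice scheme,
$$I(W_1;Y_1|W_2)-I(W_1,W_2;X_0)=\tfrac12\log(2\pi eP)-h(X_0\bmod\Delta)-H(W_1|W_2,Y_1).$$

*Proof.* Given $W_2=w$, the pair $(X_0,X_1)$ has density $\phi_P(z-x)r(z)$ on $\mathbb R\times(w+\Delta\mathbb Z)$. Hence
$$H(W_1|W_2)+h(X_0|W_1,W_2)=\tfrac12\log(2\pi eP)-\mathbb E\log r(X_0).$$
Subtract $H(W_1|W_2,Y_1)+h(X_0)$ and use $-\mathbb E\log r(X_0)=h(X_0)-h(X_0\bmod\Delta)$. ∎

Thus the decoder learns a coset in advance, and the current output only has to select a point in it. The lattice points themselves carry the description of later cosets. Equation (2) balances these two rates. Theorem 1 is attained by the better of the linear scheme and a lattice scheme. Theorem 2 is attained by moving the lattice points by $O(N)$.

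### C. Discussion

Theorem 1 has the following direct consequences.

- At fixed $P<Q$, the optimal cost is positive and exponentially small in $1/N$. The Gaussian optimum is of order $N$.
- As $Q\to\infty$, we have $\Delta^2\to2\pi eP$. So for all large $Q$ the cost is $\asymp\sqrt{N(N+P)}\,e^{-\pi eP/(4N)}$. A uniform scalar quantizer reaches only $\Delta^2=12P$.
- As $P\uparrow Q$, Lemma 2 shows that the cost is $(Q-P)^{\beta+o(1)}$. Here $\beta=(4Q+N)^2/(16QN)$ if $N<(12-8\sqrt2)Q$, and $\beta=2$ otherwise.

## V. Conclusion

The trade-off of [1] is governed, within a universal factor, by two schemes: state contraction, and a lattice whose spacing solves (2). The first is exactly optimal under (4). The second, slightly deformed, is asymptotically optimal at low noise. The exact value at fixed noise when (4) fails remains open, and the scalar results [5], [6] suggest that the exact optimizers have no closed form.

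## Appendix A. Preliminaries

We write $W=W_2$, $Y=Y_1$, $x_+=\max(x,0)$, and $\|\cdot\|$ for the $L^2$ norm. In Appendices A–D we scale to $Q=1$ and put $\sigma=\sqrt N$ and $\omega=\omega_1$. The functions in (3) are defined for any $\Delta>0$.

All our converse bounds use (1) only through the following relaxation, which appears in [1].

**Lemma 1.** Every admissible law satisfies $I(X_0;W)\le I(X_1;Y|W,X_0)$.

*Proof.* By (1) and data processing,
$$I(X_0;W)\le I(W_1;Y|W)-I(W_1;X_0|W)\le I(W_1;Y|W,X_0)\le I(X_1;Y|W,X_0).\qquad∎$$

Let $\mathsf H(\Delta)=-\mathbb E\log r(X_0)$ and $\mathsf P(\Delta)=e^{-2\mathsf H(\Delta)}$, so that (2) reads $\mathsf P(\Delta)=P$. Put $m=\max(1,1/\Delta)$. A closed interval of length $1+\Delta$ contains at least $m$ points of any coset of $\Delta\mathbb Z$. Hence
$$m\,\phi(1+\Delta)\le\omega\le Cm.\tag{5}$$

**Lemma 2.** The function $\mathsf H$ decreases from $\infty$ to $0$, and
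$$-\mathsf H'(\Delta)\asymp\epsilon(\Delta+1/\Delta),\qquad\mathsf P\asymp\min(1,\Delta^2),\qquad1-\mathsf P\asymp\epsilon.$$

*Proof.* For general $Q$, the quantity $h(X_0)-h(X_0\bmod\Delta)$ depends only on $\Delta/\sqrt Q$. Differentiate in $Q$ at $Q=1$, using de Bruijn's identity on the circle and $\omega'/\omega=-\mathbb E[X_0|X_0\bmod\Delta]$. This gives
$$-\Delta\mathsf H'=\mathsf V:=\mathbb E\operatorname{Var}(X_0|X_0\bmod\Delta).$$

Estimating $X_0$ by its representative of least modulus gives $\mathsf V\le4\mathbb E[X_0^2\mathbf 1_{|X_0|>\Delta/2}]\le C\epsilon(1+\Delta^2)$. Conversely, let $D=\lceil1/\Delta\rceil\Delta$. An estimator takes the same value at $z$ and $z-D$, so
$$\mathsf V\ge\frac{D^2}4\int\min\{\phi(z),\phi(z-D)\}\,dz\ge c\epsilon(1+\Delta^2).$$

Next, $\mathsf H$ is at most the entropy of the integer nearest to $X_0/\Delta$, which tends to $0$ as $\Delta\to\infty$. Integrating $\mathsf H'$ gives $\mathsf H\asymp\epsilon$ for $\Delta\ge1$. For $\Delta\le1$, (5) gives $\mathsf H=\log(1/\Delta)+O(1)$. The claims follow. ∎

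**Lemma 3.** The function $f$ is a positive probability density with $r(z)=\int_z^{z+\Delta}f$ and $|(\log f)'(z)|\le C(1+\Delta+|z|)$. For $0\le\eta\le0.3\Delta$,
$$r_\eta(z):=\int_{z+\eta}^{z+\Delta-\eta}f\ \ge\ r(z)\,e^{-C\eta(\Delta+1/\Delta+|z|)}.\tag{6}$$

*Proof.* The sum $\sum_{k\ge0}r(z+k\Delta)$ tends to $1$ at $-\infty$ and to $0$ at $+\infty$, and telescoping gives the formula for $r$. With $z_k=z+k\Delta$, differentiation gives
$$f=g/\omega^2,\qquad g(z)=\sum_{k\ge0>j}(k-j)\Delta\,\phi(z_k)\phi(z_j)>0.$$
We have $g\le Cm^2$. Keeping the terms with $z_k,-z_j\in[|z|+1,|z|+2+\Delta]$ gives $g(z)\ge2m^2\phi(|z|+2+\Delta)^2$.

Both $e^{z^2}g$ and $e^{z^2/2}\omega$ are positive sums of exponentials, hence log-convex. If a function satisfies $v''\ge-2$ and $v\le M$, then $v'^2\le4(M-v)$. Applying this to $\log g$ and $\log\omega$, with (5), bounds $(\log f)'$.

Finally, contract $[z,z+\Delta]$ affinely onto $[z+\eta,z+\Delta-\eta]$. Points move by at most $\eta$, and the Jacobian is $1-2\eta/\Delta\ge e^{-C\eta/\Delta}$. This proves (6). ∎

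In particular, $\sum_ir(z_i)\le1$ for any $\Delta$-separated points $z_i$. This is the packing inequality behind the converse.

We use the notation
$$\rho=\frac{\Delta^2}N,\qquad L=\log\frac1\epsilon,\qquad t=\frac\Delta2-\frac{NL}\Delta,\qquad\Lambda=\epsilon N(1+\Delta^{-2}),$$
so that $F=(N+\Delta^2)\epsilon\bar\Phi(t/\sigma)$. We also use the standard bound
$$\bar\Phi(y)\le e^{-(y^2-x^2)/2}\,\bar\Phi(x),\qquad0\le x\le y.\tag{7}$$

**Lemma 4.** There is a universal $\rho_0$ such that, for $N\le1$ and $\rho\ge\rho_0$,
$$L\le\tfrac{\Delta^2}8+\tfrac\Delta2,\qquad0.37\Delta\le t\le\tfrac\Delta2,\qquad F\le N\epsilon e^{-\rho/20},\qquad\tfrac\epsilon\rho\le\Lambda\le\tfrac C\rho.$$
In this range, changing $\Delta$ by $O(N/\Delta)$ changes $\epsilon$, $F$ and $\Lambda$ by bounded factors.

*Proof.* Jensen's inequality applied to $\epsilon=e^{-\Delta^2/8}\,\mathbb Ee^{-\Delta|X_0|/2}$ bounds $L$. Since $N\le\sigma=\Delta/\sqrt\rho$, the bounds on $t$ and $F$ follow. Also $\Lambda=\epsilon(1+\Delta^2)/\rho$. Finally $|L'|\le C(1+\Delta)$, $|t'|\le C$, and $\phi(x)/\bar\Phi(x)\le1+x$ for $x\ge0$. So the logarithmic derivatives of $\epsilon$, $F$ and $\Lambda$ in $\Delta$ are $O(\Delta/N)$. ∎

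## Appendix B. Proof of Theorem 1: Achievability

Let $\Delta_*=\Delta(P)$. Assume that $N\le1$ and $\Delta_*^2\ge\rho_1N$, where $\rho_1$ is a large universal constant. The other ranges are treated in Appendix C-E.

Use the lattice scheme with power $P$ and spacing $\Delta=\Delta_*-N/\Delta_*$. If $|X_0|$, $|V-U_1|$ and $|V|$ are all below $\Delta/2$, then $W_1=0$. Hence $\mathbb P\{W_1\ne0\}\le3\epsilon$.

Put $\hat W_1=0$ if $|Y-W|\le\Delta-t$. Otherwise let $\hat W_1$ be the nonzero integer nearest to $(Y-W)/\Delta$. An error requires $|Z_1|>\Delta-t$ when $W_1=0$, and $|Z_1|\ge t$ when $W_1\neq0$. In all cases $\Delta|\hat W_1-W_1|\le\Delta+|Z_1|$. By (7), $\bar\Phi((\Delta-t)/\sigma)\le\epsilon\bar\Phi(t/\sigma)$. Therefore
$$S\le\Delta^2\,\mathbb E(\hat W_1-W_1)^2\le C\Delta^2\big[\bar\Phi((\Delta-t)/\sigma)+\epsilon\bar\Phi(t/\sigma)\big]\le CF(\Delta)\le CF(\Delta_*).$$

Comparing the law of $\hat W_1-W_1$ with the law proportional to $e^{-\rho k^2}$ gives
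$$H(W_1|W,Y)\le\rho\,\mathbb E(\hat W_1-W_1)^2+Ce^{-\rho}\le C\epsilon e^{-\rho/20}.$$
Lemmas 2 and 4 give $\mathsf H(\Delta)-\mathsf H(\Delta_*)\ge c\epsilon/\rho$, which is larger once $\rho_1$ is large. By Proposition 1 the scheme is admissible. Together with the linear scheme, this proves the upper bound in this range.

## Appendix C. Proof of Theorem 1: Converse

The main step is the following statement.

**Proposition 2.** Let $N\le1$, and let $\Delta$ satisfy $\rho\ge\rho_0$, with $\rho_0$ a sufficiently large universal constant. Every admissible law with power $P$ and cost $S\le F(\Delta)$ satisfies
$$\sqrt P+C\sqrt S\ge\sqrt{\mathsf P(\Delta)}\,(1-C_1\Lambda),$$
where $C_1$ is universal.

We prove it in parts A–D and deduce the theorem in part E.

### A. Reduction to atoms

Divide $\mathbb R$ into cells of length $\sigma$. Given $W=w$, list the cells of positive probability for $X_1$ in non-increasing order of probability. Go through the list. Each unused cell becomes a *core*, and forms a *cluster* with its unused adjacent cells.

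A cluster is an interval of length at most $3\sigma$, and its core holds at least a third of its probability. Distinct cores are at distance at least $\sigma$.

Let $K$ index the cluster containing $X_1$. Given $W=w$, let $p_i=\mathbb P\{K=i\}$, and let $x_i$ and $v_i$ be the mean and variance of $X_1$ given $K=i$. Put
$$s_i=\mathbb E\big[(X_1-\mathbb E[X_1|W,Y])^2\mathbf 1_{K=i}\,\big|\,W=w\big],$$
so that $\mathbb E\sum_is_i=S$. We call the $x_i$ *atoms* and put $\bar X=x_K$. An interval of length $\sigma$ contains at most $C$ atoms. Also $H(K|W)<\infty$, because $X_1$ has a finite second moment.

**Lemma 5.**

(a) $\|X_1-\bar X\|^2=\mathbb Ev_K\le CS$.

(b) Let $G(z,w,i)$ be such that $G(X_0,W,K)$ is integrable, and put $q_i=\int e^{G(z,w,i)}\phi(z)\,dz$. Then
$$I(X_0;W,K)\le H(K|W)+CS/N,\qquad\mathbb EG\le\mathbb E\log\frac{q_K}{p_K}+CS/N.\tag{8}$$

(c) If $i\ne j$, $d=|x_i-x_j|$ and $\ell=\log(p_j/p_i)\ge0$, then
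$$s_i+s_j\ge c\,p_i(N+d^2)\,\bar\Phi\big((d/2-N\ell/d)/\sigma\big).\tag{9}$$

*Proof.* (a) For $y$ in the core and $x$ in the cluster, $\phi_N(y-x)\ge c/\sigma$. Integrating the squared error over those $y$ gives $s_i\ge cp_iv_i$.

(b) Lemma 1 and the Gaussian capacity bound give
$$I(X_0;W)\le H(K|W,X_0)+I(X_1;Y|W,X_0,K)\le H(K|W,X_0)+\frac{\|X_1-\bar X\|^2}{2N}.$$
Adding $I(X_0;K|W)$ proves the first inequality. The Donsker–Varadhan inequality gives $I(X_0;W,K)\ge\mathbb EG-\mathbb E\log q_K$, which proves the second.

(c) Suppose $d\le10\sigma$. Any estimate is at distance at least $\sigma/2$ from one of the two cores. Integrating over $y$ in one core gives $s_i+s_j\ge cp_iN$, which suffices.

Suppose $d>10\sigma$. Any estimate is at distance at least $d/5$ from one of the two clusters. By Jensen's inequality, the density of $Y$ on $\{K=i\}$, given $W=w$, is at least
$$p_i\,e^{-v_i/(2N)}\phi_N(y-x_i),\tag{10}$$
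and $v_i\le9N$. Hence
$$s_i+s_j\ge cd^2\int\min\{p_i\phi_N(y-x_i),\,p_j\phi_N(y-x_j)\}\,dy.$$
The minimum is the first term on the half-line that starts at signed distance $d/2-N\ell/d$ from $x_i$ in the direction of $x_j$. This gives (9). ∎

### B. Separation of the atoms

Order the atoms by non-increasing $p_i$, and call earlier atoms *heavier*. For each atom $i$ other than the first, let $j(i)$ be a nearest heavier atom and $d_i=|x_i-x_{j(i)}|$. For the first atom put $d_i=\infty$.

An atom is *exceptional* if $d_i<0.7\Delta$, and *regular* otherwise. Regular atoms are pairwise at distance at least $0.7\Delta$. A regular atom is *short* if $d_i<\Delta$.

Sum (9) over the exceptional atoms, with $j=j(i)$. Each $j$ is used at most $C\sqrt\rho$ times. By (7) and $t\ge0.37\Delta$,
$$\mathbb P\{K\text{ exceptional}\}\le\frac{C\sqrt\rho\,F}{N\bar\Phi(0.35\sqrt\rho)}\le C\rho^{3/2}\epsilon e^{-0.0072\rho}\le\delta_0:=\epsilon e^{-\rho/200}.\tag{11}$$
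Note that $S/N\le\delta_0$, $\log(1/\delta_0)\le C\rho$ and $\rho\delta_0\le C\epsilon/\rho\le C\Lambda$.

For a regular atom $i$ and any heavier atom $j$, with $d$ and $\ell$ as in (9), define
$$\xi_{ij}=\Big(\frac{d(\Delta-d)}{2N}-(L-\ell)_+\Big)_+.$$
Suppose $\xi_{ij}>0$. Then $0.7\Delta\le d<\Delta$. The number $\tilde t=d/2-N\min(\ell,L)/d$ is nonnegative, because $NL/\Delta\le0.13\Delta$. Moreover
$$t-\tilde t\ge\frac{\Delta-d}2-\frac{N(L-\ell)_+}d\ge\frac{N\xi_{ij}}\Delta.$$
By (7), $\bar\Phi(\tilde t/\sigma)\ge e^{\xi_{ij}/6}\bar\Phi(t/\sigma)$. So (9) gives
$$p_i(\xi_{ij}+\xi_{ij}^2)\le C\epsilon(s_i+s_j)/F.\tag{12}$$

For short atoms put
$$\eta_i=\Delta-d_i,\qquad\xi_i=\xi_{i\,j(i)},\qquad b_i=\big(L-\log(p_{j(i)}/p_i)\big)_+.$$
Set these to zero for all other atoms. Each $j$ equals $j(i)$ for at most three short atoms $i$. Therefore
$$\mathbb E(\xi_K+\xi_K^2)\le C\epsilon,\qquad\eta_i\le\frac{3N}\Delta(b_i+\xi_i).\tag{13}$$

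### C. Weights of the short atoms

The next lemma makes the bounds uniform as $P\uparrow Q$.

**Lemma 6.** If $\|X_0-\bar X\|\le1$, then $\mathbb Eb_K\le C\epsilon$.

*Proof.* Since $b_i\le L$, we may assume that $\Delta$ exceeds a large universal constant. Apply (8) with
$$G=\tfrac38(2zx_i-x_i^2)-(z^2-\Delta^2/4)_+ .$$
The hypothesis gives $\mathbb E(2X_0\bar X-\bar X^2)\ge0$, and $\mathbb E(X_0^2-\Delta^2/4)_+\le2\epsilon$. Writing $q_i=\chi(x_i)$, we obtain
$$\mathbb EJ\ge-C\epsilon,\qquad\text{where }J=\sum_ip_i\log\frac{\chi(x_i)}{p_i}.\tag{14}$$

The function $\chi$ is even and satisfies
$$\chi(x)\le\begin{cases}e^{-3x^2/32}&\text{for all }x,\\ C\epsilon\,e^{\frac38|x|(\Delta-|x|)}&\text{for }0.69\Delta\le|x|\le1.2\Delta,\\ \epsilon\,e^{-x^2/200}&\text{for }|x|\ge1.2\Delta.\end{cases}\tag{15}$$
The first bound follows by dropping the last term of $G$. It implies the third by Lemma 4. For the second, take $x>0$. On $z\ge\Delta/2$ we have $G\le\frac38x(\Delta-x)$. At $z=\Delta/2-y$ with $y>0$, we have
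$$e^G\phi(z)\le e^{\frac38x(\Delta-x)}\phi(\Delta/2)\,e^{-0.0175\Delta y}.$$
Integrate, and use $\phi(\Delta/2)/\Delta\le C\epsilon$.

For fixed $w$, let $\delta_w$ be the total weight of the exceptional atoms, and put
$$B=\sum_ip_ib_i,\qquad M=\sum_ip_ix_i^2,\qquad\mathcal E=\epsilon+\rho\delta_w+\frac\epsilon F\sum_is_i .$$
By (11), $\mathbb E\mathcal E\le C\epsilon$. In view of (14), it suffices to prove
$$J\le-cB+C\mathcal E.\tag{16}$$

We use $p\log(q/p)\le q-p$ repeatedly. For the exceptional atoms it gives
$$\sum_{\rm exc}p_i\log\frac{e^{-x_i^2/16}}{p_i}\le\delta_w\log\frac1{\sigma\delta_0}+\sigma\delta_0\sum_ie^{-x_i^2/16}\le C\mathcal E.\tag{17}$$
At most one regular atom has $|x_i|<0.35\Delta$, so $\sum_{\rm reg}e^{-x_i^2/16}\le1+Ce^{-c\Delta^2}$. With (15) and (17), this yields
$$J\le-M/32+Ce^{-c\Delta^2}+C\mathcal E.\tag{18}$$

*Case 1: $M>\Delta^{-2}$.* Then (18) gives $J\le-M/64+C\mathcal E$. The regular atoms with $|x_i|\ge0.35\Delta$ have total weight at most $CM/\Delta^2$. If the remaining regular atom is short, it is no heavier than the first atom, which is then among them. So $B\le CLM/\Delta^2\le CM$, and (16) holds.

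*Case 2: $\delta_w\ge1/4$.* Then $B\le L\le C\mathcal E$, and $J\le C\mathcal E$ by (18). So (16) holds.

*Case 3: $M\le\Delta^{-2}$ and $\delta_w<1/4$.* By Markov's inequality there is a regular atom $*$ with $|x_*|\le2/\Delta$ and $p_*>1/2$. All other regular atoms have $|x_i|\ge0.69\Delta$. Since $p_*\log(\chi(x_*)/p_*)\le1-p_*$, (17) gives
$$J\le C\mathcal E+\sum_{{\rm reg},\,i\ne*}p_i\log\frac{e\,\chi(x_i)}{p_i}.$$
Call an atom in this sum *far* if $|x_i|\ge1.2\Delta$, and *near* otherwise.

By (15), a far atom contributes at most $-p_ix_i^2/400+e\epsilon e^{-x_i^2/400}$. If $p_{\rm far}$ is their total weight, the far atoms together contribute at most $-cLp_{\rm far}+C\epsilon$.

There are at most two near atoms. For such an atom put $y_i=\log(p_i/\epsilon)$ and $d=|x_i-x_*|$. Then $L-\log(p_*/p_i)\le y_i+1$. Since $N\le1$,
$$|x_i|(\Delta-|x_i|)\le d(\Delta-d)+C\le2(y_i)_++2\xi_{i*}+C.$$
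By (15) and (12), its contribution is at most
$$p_i\big(C-y_i+\tfrac34(y_i)_++\xi_{i*}\big)\le-\tfrac18p_i\big((y_i)_++1\big)+C\mathcal E.$$
Here we used $p_i=\epsilon e^{y_i}$ and the fact that $e^y(C-y+\frac78y_+)$ is bounded above.

It remains to bound $B$. Let $i$ be short.

- If $j(i)=*$, then $i$ is near and $b_i\le(y_i)_++1$.
- If $j(i)$ is exceptional, we charge $p_i$ to $p_{j(i)}$.
- Otherwise $x_i$ and $x_{j(i)}$ lie on the same side of the origin, at distance at least $0.7\Delta$. One of them is far, and we charge $p_i$ to its weight, which is at least $p_i$.

Each atom is charged a bounded number of times. Hence
$$B\le\sum_{\rm near}p_i\big((y_i)_++1\big)+CL(\delta_w+p_{\rm far}),$$
and (16) follows. ∎

### D. Proof of Proposition 2

By Lemma 5(a), $\|X_0-\bar X\|\le\sqrt P+C\sqrt S$. We may assume $\|X_0-\bar X\|\le1$, since otherwise the claim is immediate.

Lemma 6 and (13) give $\mathbb E\eta_K\le C\epsilon N/\Delta$ and $\mathbb E\eta_K^2\le C(1+L)\epsilon N^2/\Delta^2$. Also
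$$\mathbb E[\eta_K|X_0|]\le\Delta\,\mathbb E\eta_K+\|\eta_K\|\,\|X_0\mathbf 1_{|X_0|>\Delta}\|,$$
and $(1+L)\|X_0\mathbf 1_{|X_0|>\Delta}\|^2\le C\epsilon$. Therefore
$$\mathbb E[\eta_K(\Delta+1/\Delta+|X_0|)]\le C\Lambda.\tag{19}$$

Write $\mathsf P=\mathsf P(\Delta)$, and define a new $G$ by
$$e^{G}\phi(z)=\phi_{\mathsf P}(z-x_i)\cdot\begin{cases}r_{\eta_i}(z)&i\text{ regular},\\ \sigma\delta_0\,\phi(z)&i\text{ exceptional}.\end{cases}\tag{20}$$

For regular atoms, the intervals $I_i=[x_i+\eta_i,\,x_i+\Delta-\eta_i]$ have disjoint interiors. Indeed, if $j$ is heavier than $i$, their centres are at distance at least $\Delta-\eta_i$. Since $q_i=\int_{I_i}\phi_{\mathsf P}*f$, we get $\sum_{\rm reg}q_i\le1$. Since $\mathsf P\ge cN$, we also get $\sum_{\rm exc}q_i\le C\delta_0$. Thus (8) gives $\mathbb EG\le C\delta_0$.

Compare $G$ with $G_0=\log\big(\phi_{\mathsf P}(z-x_i)r(z)/\phi(z)\big)$. By the definition of $\mathsf P$,
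$$\mathbb EG_0=\tfrac12\big(1-\|X_0-\bar X\|^2/\mathsf P\big).$$
On exceptional atoms, (5) gives $G_0-G=-\log(\sigma\delta_0\omega(z))\le C\rho$. On regular atoms, (6) applies. Hence
$$\mathbb EG\ge\tfrac12\big(1-\|X_0-\bar X\|^2/\mathsf P\big)-C\,\mathbb E[\eta_K(\Delta+1/\Delta+|X_0|)]-C\rho\delta_0.\tag{21}$$
With (19), this gives $\|X_0-\bar X\|^2\ge\mathsf P(1-C\Lambda)$. The proposition follows. ∎

### E. Completion of the proof

Let $\Delta_*=\Delta(P)$.

*The range $N\le1$, $\Delta_*^2\ge\rho_1N$.* Put $\Delta=\Delta_*+AN/\Delta_*$. Lemma 2 gives $\mathsf H(\Delta_*)-\mathsf H(\Delta)\ge c_1A\Lambda$, with $c_1$ universal and $\Lambda$ evaluated at $\Delta$. Choose $A=2(C_1+1)/c_1$. Then choose $\rho_1$ large enough that $c_1A\Lambda\le1$. This gives
$$\sqrt P\le\sqrt{\mathsf P(\Delta)}\,\big(1-(C_1+1)\Lambda\big).$$
By Proposition 2, either $S>F(\Delta)$ or $C\sqrt S\ge\sqrt{\mathsf P(\Delta)}\,\Lambda$. By Lemmas 2 and 4, with all quantities now evaluated at $\Delta_*$,
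$$\mathsf{MMSE}(P)\ge c\min\{F,\ \epsilon^2N^2(1+\Delta_*^{-2})\}.\tag{22}$$

If $N\ge1/10$, the second term is at least $c\epsilon^2\ge c(1-P)^2\ge c\,\mathsf{MMSE}_\ell(P)$. If $N<1/10$, then $L\le\rho/40$ for large $\rho$. The second term is then at least $N\epsilon e^{-\rho/40}/\rho\ge F$. This proves the lower bound.

*The range $N\le1$, $\Delta_*^2<\rho_1N$.* Monotonicity in $P$, together with (22) at spacing $\sqrt{\rho_1N}$, gives $\mathsf{MMSE}(P)\ge cN$. Also $\mathsf{MMSE}(P)\le\mathsf{MMSE}_\ell(P)\le N\le CF(\Delta_*)$. Both bounds of the theorem follow.

*The range $N>1$.* For every $N\ge1$ we have $F\ge\epsilon\bar\Phi(\Delta_*/2)=\epsilon^2/2$. The two previous paragraphs at $N=1$, with monotonicity in $N$, give $\mathsf{MMSE}(P)\ge c\epsilon^2$. Since $\mathsf{MMSE}(P)\le\mathsf{MMSE}_\ell(P)\le C\epsilon^2$, both bounds follow. ∎

## Appendix D. Proof of Theorem 2

Here $\Delta=\Delta(P)$ is fixed, and constants may depend on $P$. Put $S_0=\sqrt{\pi N/2}\,\Delta e^{-\Delta^2/(8N)}$, which is of the same order as $F$.

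By Lemma 3, $\mu$ is a probability density and $\psi(x)=\int_x^{x+\Delta}\mu$. Both $\mu$ and $\psi$ are continuous and lie between $ce^{-Cx^2}$ and $Ce^{-cx^2}$. So $\kappa$ is well defined.

Consider two points at distance $d$ with weights $p,p'$. Their output densities, centred at the midpoint, are $A=p\phi_N(y+d/2)$ and $A'=p'\phi_N(y-d/2)$. Then
$$\frac{AA'}{A+A'}=\sqrt{\frac{pp'}{2\pi N}}\;\frac{e^{-d^2/(8N)}e^{-y^2/(2N)}}{2\cosh\big(\frac{dy}{2N}+\frac12\log\frac{p'}p\big)}.$$
Since $\int dx/\cosh x=\pi$,
$$d^2\int\frac{AA'}{A+A'}\,dy\le\sqrt{pp'}\,\sqrt{\frac{\pi N}2}\;d\,e^{-d^2/(8N)}.\tag{23}$$
If $d\to\Delta$ and $|\log(p'/p)|$ stays bounded, then (23) is asymptotically an equality, even when the integral is restricted to $|y|\le d/2$.

### A. Upper bound

Let $\theta$ be continuous and compactly supported, with $\int a\mu\theta<0$. The function $\zeta(x)=\sum_{k\ge0}\theta(x-k\Delta)$ is bounded, and $\zeta(x)-\zeta(x-\Delta)=\theta(x)$.

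Take the lattice scheme with spacing $\Delta$ and power $P'=P+N^2$. Keep $W_1$ and $W_2$, and replace $X_1$ by $X_1+N\zeta(X_1)$. The computation in Proposition 1 still applies. It gives the information slack $\frac12\log(P'/P)$ minus an equivocation that is exponentially small in $1/N$. So the new law is admissible for small $N$.

Before the displacement, $(X_0,X_1)$ has density $a(x)\phi_{P'}(z-x)r(z)$, where $a,\psi,\mu$ are for now computed with $P'$. Since $\psi'(x)=\mu(x+\Delta)-\mu(x)$ and $a$ is $\Delta$-periodic,
$$\mathbb E[U_1\zeta(X_1)]=-P'\int a\zeta\psi'=P'\int a\mu\theta .$$
The new power is therefore $P+2NP\int a\mu\theta+o(N)$, which is below $P$ for small $N$.

Given $W$, the point $x\in W+\Delta\mathbb Z$ has weight $\psi(x)$. After the displacement, its distance to the preceding point is $\Delta+N\theta(x)$. Writing the posterior variance as a sum over pairs bounds the cost by the sum of (23) over all pairs. Non-adjacent pairs contribute $o(S_0)$, because $\sum_k\sqrt{\psi(W+k\Delta)}$ is bounded. Hence
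$$\limsup_{N\to0}\frac{\mathsf{MMSE}(P)}{S_0}\le\int a\gamma\,e^{-\Delta\theta/4}.$$

The function $\theta^\star=\frac4\Delta\log\frac{\bar\mu\gamma}{\kappa\mu}$ satisfies $\int a\mu\theta^\star=0$ and $\int a\gamma e^{-\Delta\theta^\star/4}=\kappa$. Multiply it by a cut-off and subtract a small bump. Dominated convergence gives the upper bound $\kappa$.

### B. Lower bound

Take admissible laws of power $P$ with $N\to0$ and $S=O(S_0)$. The estimates of Appendices C-A and C-B remain valid with larger constants. Since $b_i\le L=O(1)$, (13) gives $\|\eta_K\|=O(N)$. The quantities $S$ and $\delta_0$ are exponentially small, and $\|X_0-\bar X\|^2\le P+o(N)$.

*Limiting configuration.* Let $G$ be as in (20). Let $\nu$ be the measure with density $e^G\phi(z)$ with respect to Lebesgue measure in $z$, counting measure in $i$, and the law of $W$. Its mass is at most $1+o(1)$. By (8) and (21), the relative entropy of the law of $(X_0,K,W)$ with respect to $\nu$ is
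$$I(X_0;W,K)-H(K|W)-\mathbb EG\le O(N).$$
So the mass of $\nu$ tends to one, and by Pinsker's inequality the two measures merge in total variation. In particular,
$$\mathbb E\sum_{\rm reg}|p_i-\mu(I_i)|\to0,\qquad\mathbb E\sum_{\rm reg}\mu(I_i)\to1.\tag{24}$$

Fix a large $R$. Call $w$ *good* if the following hold, with deterministic $o(1)$ terms:

- every regular atom in $[-R,R]$ has its two regular neighbours at distance $\Delta+o(1)$;
- these atoms and their neighbours satisfy $p_i=\psi(x_i)+o(1)$, $\eta_i=o(1)$ and $v_i\le N^2$.

The probability of a good $w$ tends to one. Indeed, $\mu$ is positive and continuous and $|I_i|\ge0.4\Delta$. So by (24), with probability tending to one, the regular weights are bounded below on any fixed compact set. Markov's inequality for $\mathbb E\eta_K^2$ and $\mathbb Ev_K$ then gives the bounds on $\eta_i$ and $v_i$, and (24) gives the weights. Also by (24), the disjoint intervals $I_i$ cover any compact set up to vanishing length, which gives the spacing.

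Let $\alpha_N$ be the expected counting measure of the regular atoms. These measures are uniformly bounded on unit intervals. Comparing the $X_0$-marginals of the two merging measures shows that any vague limit $\alpha$ satisfies $r\cdot(\alpha*\phi_P)=\phi$. Hence $\alpha*\phi_P=\omega=a*\phi_P$. Gaussian convolution is injective on tempered distributions, so
$$\alpha_N\to a(x)\,dx\quad\text{vaguely}.\tag{25}$$

*A constraint on the gaps.* Let $\sum^*$ denote the sum over regular atoms in $[-R,R]$ when $w$ is good, and zero otherwise. For these atoms, let $x_{i-1}$ be the preceding regular atom, and write $x_i-x_{i-1}=\Delta+N\theta_i$.

For each such $i$, move the left end of $I_i$ to $x_i$ and the right end of $I_{i-1}$ to $x_{i-1}+\Delta$. Enlarge the corresponding integrals of $f$ in (20) in the same way. The new $G$ satisfies
$$\sum_{\rm reg}q_i\le1-N\sum\nolimits^*\mu_i\theta_i,$$
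where $\mu_i=\mu(x_i)+o(1)$ is the average of $\mu$ between $x_{i-1}+\Delta$ and $x_i$.

The loss involving $\eta_K$ in (21) now occurs only if $w$ is not good or $|\bar X|>R-2\Delta$. Since $\|\bar X\|$ is bounded, the Cauchy–Schwarz inequality bounds this loss by $N(\tau_R+o(1))$, where $\tau_R\to0$ as $R\to\infty$. Thus (8) gives
$$\mathbb E\sum\nolimits^*\mu_i\theta_i\le\tau_R+o(1).\tag{26}$$

*The estimation cost.* For outputs in $[x_{i-1},x_i]$, keep only the errors from these two clusters. They are at distance at least $x_i-x_{i-1}-6\sigma$, and the output intervals for different $i$ do not overlap. By (10) and the asymptotic equality in (23),
$$\frac S{S_0}\ge(1-o(1))\,\mathbb E\sum\nolimits^*\gamma(x_i)\,e^{-\Delta\theta_i/4-N\theta_i^2/8}.\tag{27}$$
Since $N\theta_i=o(1)$, the exponent is $-(1+o(1))\Delta\theta_i/4$.

Put $\lambda=\bar\mu/\kappa$. For positive $\gamma,\mu$ and real $y$,
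$$\lambda\gamma e^{-y}+\mu y\ge\mu\big(1+\log(\lambda\gamma/\mu)\big).$$
Multiply (27) by $\lambda$, combine it with $\Delta/4$ times (26), and apply this inequality to each term. By (25),
$$\lambda\liminf\frac S{S_0}+\frac\Delta4\tau_R\ge\int_{-R}^Ra\mu\Big(1+\log\frac{\lambda\gamma}\mu\Big).$$
As $R\to\infty$, the right side tends to $\bar\mu$. Hence $\liminf S/S_0\ge\kappa$. ∎

## Appendix E. Proof of Theorem 3

Scale to $N=1$. Put $s_0=\sqrt Q-\sqrt P$ and $b_0=\sqrt{1+s_0^2}$. Condition (4) is equivalent to $\sqrt Q(1+u)\le b_0$.

### A. Sufficiency

This part is close in spirit to the converse for the non-causal decoder [9]. We give a direct proof.

Suppose an admissible law of power $P$ has $S=s^2/(1+s^2)$ with $0\le s<s_0$. Put $b=\sqrt{1+s^2}$ and $T=\mathbb EX_1^2$. The triangle inequality gives $T\ge s_0^2$.

Let hats denote conditional means given $(W,Y)$, and put $D=\|X_0-\hat X_0\|^2$. By Lemma 1,
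$$\tfrac12\log(Q/D)\le I(X_0;W,Y)\le I(X_1;Y|W)\le\tfrac12\log(1+T),$$
so $D\ge Q/(1+T)$. Since $\hat Z_1-Z_1=X_1-\hat X_1$, we have
$$\|\hat Z_1\|^2=b^{-2},\qquad\mathbb E[Y\hat Z_1]=1,\qquad\mathbb E[X_0\hat Z_1]\le\sqrt{DS}.$$

For $\alpha=b(b-s)$, these identities give $\|Y-\alpha\hat Z_1\|^2=T$. With $\beta=s/(b+s)<1$,
$$\mathbb E[X_0X_1]=\mathbb E[\hat X_0(Y-\alpha\hat Z_1)]+\alpha\,\mathbb E[X_0\hat Z_1]\le\sqrt{T(Q-D)}+\beta\sqrt D\le\sqrt Q\,\frac{T+\beta}{\sqrt{1+T}}.$$
The last step holds because the preceding expression decreases in $D$ for $D\ge Q/(1+T)$.

Now $\beta<s_0/(b_0+s_0)=1-b_0(b_0-s_0)$. With $\tau=\sqrt{1+T}\ge b_0$, it follows that
$$P=Q+T-2\mathbb E[X_0X_1]>\Pi(\tau):=Q+\tau^2-1-2\sqrt Q\Big(\tau-\frac{b_0(b_0-s_0)}\tau\Big).$$
The function $\Pi$ is convex and $\Pi(b_0)=P$. Under (4),
$$\Pi'(b_0)=\frac2{b_0}\big((b_0-\sqrt Q)^2-Qu^2\big)\ge0.$$
So $\Pi(\tau)\ge P$, a contradiction.

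### B. Necessity

Suppose that (4) fails and $\mathsf{MMSE}(P)=\mathsf{MMSE}_{\mathsf G}(P)$. If $P\in(P_1,P_2)$, convexity forces the same equality at $P_2$. Condition (4) also fails at $P_2$, because its left side increases with $u$. So we may assume $\mathsf{MMSE}(P)=\mathsf{MMSE}_\ell(P)$.

By convexity, the tangent to $\mathsf{MMSE}_\ell$ at $P$ then supports $\mathsf{MMSE}$. Thus the linear scheme minimizes $k^2\mathbb EU_1^2+S$, where $k^2=(1-u^2)/(b_0^4u^2)$. The competitors include all scalar policies, which correspond to constant $W_1$ and $W_2$.

We now perturb the tail, following the idea of [5]. Choose $\theta>1$ and $\theta'$ with $b_0/\sqrt Q<\theta'<\theta<1+u$. For large $x$, modify the linear policies as follows. On the event $\mathcal A=\{x\le X_0\le x+1\}$, set $X_1=\theta x$. Whenever $Y\ge\theta'x$, let the decoder output $\theta x$.

On $\mathcal A$, the conditional weighted cost changes from $k^2u^2x^2+O(x)$ to $k^2(\theta-1)^2x^2+O(x)$. The saving is therefore of order $x^2\,\mathbb P(\mathcal A)=e^{-x^2/(2Q)+O(x)}$.

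Off $\mathcal A$, the output is that of the linear scheme, whose law is $\mathcal N(0,b_0^2)$. So the added cost is $O(x^2)\,e^{-\theta'^2x^2/(2b_0^2)}$. This is smaller than the saving for large $x$, which contradicts optimality. ∎
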